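# Sternberg's theorem for coupled map lattices from a single orbit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berenguel and Fontich proved that a non-resonant $C^r$ contraction of a lattice with spatially decaying interactions is linearised by a $C^r$ map with the same decay. We give a short proof. The map acts by composition on the left on a Banach space of maps with decay, and there it again has an attracting fixed point. Koenigs' pointwise argument, applied to one orbit in that space, gives the conjugacy together with all its derivatives and their decay. The same orbit gives the polynomial normal form in the resonant case.

## 1. The theorems

### Setting

Let $E=\ell^\infty(\mathbb Z^m;\mathbb R^n)$. Fix a *decay function* [JL], that is, a function $\Gamma:\mathbb Z^m\to(0,\infty)$ with

$$\sum_l\Gamma(l)\le 1,\qquad \sum_l\Gamma(i-l)\Gamma(l-j)\le\Gamma(i-j).$$

For a bounded operator $M$ on $E$, let $M_{ij}$ be its $n\times n$ block from site $j$ to site $i$, and put

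$$\|M\|_\Gamma=\max\Big\{\|M\|,\ \sup_{i,j}\frac{\|M_{ij}\|}{\Gamma(i-j)}\Big\}.$$

A *slice* of a bounded $k$-linear map $W:E^k\to E$ is a linear map obtained by fixing all arguments but one at vectors of norm at most $1$. Let $\|W\|_\Gamma$ be the supremum of the $\Gamma$-norms of its slices, and let $L^k_\Gamma$ be the space where this is finite. Put $L^0_\Gamma=E$, with its usual norm.

For $U\subset E$ open, $C^r_\Gamma(U)$ is the space of $C^r$ maps $g:U\to E$ with finite norm

$$\max_{0\le k\le r}\ \sup_{x\in U}\|D^kg(x)\|_\Gamma .$$

These are the spaces of [FLM, BF]. A *$\Gamma$-polynomial* is a finite sum of maps $x\mapsto W(x,\dots,x)$ with $W\in L^k_\Gamma$. It is $C^r_\Gamma$ on bounded sets, for every $r$.

The *$\Gamma$-spectrum* $\operatorname{Spec}_\Gamma A$ is the spectrum of $A$ in the complexification of the Banach algebra $L^1_\Gamma$. For a nonempty compact set $\sigma\subset\mathbb C$, let $\alpha$ and $\beta$ be the least and greatest moduli of its points, and let $\sigma^k$ be the set of products of $k$ points of $\sigma$. For an integer $s\ge2$, consider the conditions

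$$\beta<1\quad\text{and}\quad\beta^s<\alpha, \tag{H1}$$

$$\sigma\cap\sigma^k=\emptyset\quad\text{for }2\le k<s. \tag{H2}$$

Throughout, $r\ge s$ is an integer, $U$ is an open neighbourhood of $0$, and

$$F\in C^r_\Gamma(U),\qquad F(0)=0,\qquad A=DF(0).$$

**Theorem 1.** *If $\sigma=\operatorname{Spec}_\Gamma A$ satisfies* (H1) *and* (H2), *there is $R\in C^r_\Gamma(E)$ with $R(0)=0$, $DR(0)=I$ and $R\circ F=AR$ near $0$.*

**Theorem 2.** *Let $\mathfrak a$ be a real $n\times n$ matrix whose set of eigenvalues satisfies* (H1) *and* (H2), *and let $(A_0x)_i=\mathfrak a x_i$. If $\|A-A_0\|_\Gamma$ is small enough, the conclusion of Theorem 1 holds.*

**Theorem 3.** *If* (H2) *is dropped from either theorem, the conclusion holds with $R\circ F=H\circ R$, where $H$ is a $\Gamma$-polynomial of degree less than $s$, $H(0)=0$ and $DH(0)=A$.*

When $0<\alpha\le\beta<1$, the least $s$ satisfying (H1) is $r_0=\lfloor\log\alpha/\log\beta\rfloor+1$. With $s=r_0$, Theorems 1 and 2 are Theorems 2 and 1 of Berenguel and Fontich [BF], including the endpoint $r=r_0$. Theorem 3 gives the two resonant theorems of [BF, §8].

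### Previous proofs

Koenigs [K] linearised a one-dimensional analytic contraction as $\lim A^{-t}F^t$. Sternberg [S] proved the $C^r$ theorem in finite dimensions, first removing the low-order Taylor terms. Banach space versions without decay are contained in the work of Cabré, Fontich and de la Llave [CFL]. Kvalheim and Revzen [KR] give a sharpened modern treatment in finite dimensions.

The only earlier proof with decay that I know is that of [BF]. Like the proof in [KR], it shows that an operator of composition on the right is a strict contraction on a space of maps vanishing to high order at $0$. Strict contraction is sensitive to constants, and even the identity has $\Gamma$-norm $1/\Gamma(0)>1$. The proof in [BF] therefore works with a high iterate $F^N$, in four stages.

1. Compute a polynomial normalising transformation, and invert it by an inverse function theorem proved for $C^r_\Gamma$.
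2. Rescale $F$, and estimate the derivatives of $g\circ F^N$ sharply enough to show that $g\mapsto A^{-N}g\circ F^N$ is a contraction. This linearises $F^N$ with decay.
3. Run a second contraction argument in $C^r$. This linearises $F$ without decay.
4. Identify the two limits.

### What is new

The contribution of this paper is the proof. We compose on the left, and regard $u\mapsto F\circ u$ as a dynamical system on $X=C^r_\Gamma(E)$. The only nonlinear estimate is Lemma 2:

$$g(x)=O(\|x\|^k)\ \text{ in }E\qquad\Longrightarrow\qquad g\circ u=O(\|u\|_X^k)\ \text{ in }X.$$

Its constant is irrelevant. With $k=2$ it shows that small orbits in $X$ decay exponentially. With $k=s$ it shows that Koenigs' sequence converges along such an orbit. Thus the argument for convergence at one point proves convergence in $C^r_\Gamma$.

This replaces stages 2–4 and the inversion in stage 1. No contraction estimate on a space of flat maps is needed, and $F$ is linearised directly. The conjugacy also comes out defined on all of $E$, as the statement requires.

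The remaining ingredients are known, and we prove them as well. Lemma 1 collects properties of the norms from [JL, FLM]. Lemma 3 is the classical removal of Taylor terms, with the spectral argument of [CFL, BF]. The cutoff $\chi$ below is a "bounded local identity" in the sense of Belitskii and Rayskin [BR]. Exponential bounds on the derivatives of the iterates of a contraction are familiar without decay (see [CFL]). Here they follow from the stability of a fixed point.

Besides calculus in Banach spaces, we use two textbook facts about a complex unital Banach algebra [R, Theorems 10.13 and 11.23].

- The spectrum of $x$ is compact and nonempty, and its radius is $\lim\|x^t\|^{1/t}$.
- If $x$ and $y$ commute, then $\operatorname{spec}(x+y)\subset\operatorname{spec}x+\operatorname{spec}y$ and $\operatorname{spec}(xy)\subset\operatorname{spec}x\cdot\operatorname{spec}y$.

Both are unchanged by equivalent renorming, so the norm of the unit does not matter.

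## 2. The norms

**Lemma 1.**

(a) *Let $W\in L^p_\Gamma$, and let $V_l\in L^{q_l}_\Gamma$, with $q_l\ge0$, have disjoint sets of arguments. Then*

$$\|W(V_1,\dots,V_p)\|_\Gamma\le\|W\|_\Gamma\,\|V_1\|_\Gamma\cdots\|V_p\|_\Gamma. \tag{1}$$

(b) *The spaces $L^k_\Gamma$ and $C^r_\Gamma(U)$ are complete. If $g$ is $C^r_\Gamma$ on a ball about $0$ and $p<r$, then*

$$\|D^pg(y)-D^pg(0)\|_\Gamma\le\|y\|\sup_{0\le\tau\le1}\|D^{p+1}g(\tau y)\|_\Gamma. \tag{2}$$

*Proof.* (a) Let $M,N\in L^1_\Gamma$. For $\xi\in\mathbb R^n$, the sequence $(N_{lj}\xi)_l$ is summable, so it is the norm-convergent sum of its one-site pieces. Hence $(MN)_{ij}=\sum_lM_{il}N_{lj}$, and the convolution inequality for $\Gamma$ gives $\|MN\|_\Gamma\le\|M\|_\Gamma\|N\|_\Gamma$.

Every slice of $W(V_1,\dots,V_p)$ is such a product. Here $N$ is a slice of one $V_l$, and $M$ is $W$ with each other argument fixed at a vector of norm at most the corresponding $\|V_{l'}\|_\Gamma$. This gives (1). If all $q_l=0$, use $\|W\|\le\|W\|_\Gamma$ instead.

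(b) The $\Gamma$-norm dominates the operator norm, so a Cauchy sequence converges in the usual operator or $C^r$ norm. The $\Gamma$-norm is also a supremum of seminorms that are continuous for the operator norm. The Cauchy inequalities pass to the limit in each seminorm, which proves completeness. Applying each seminorm to

$$D^pg(y)-D^pg(0)=\int_0^1D^{p+1}g(\tau y)(y,\cdot)\,d\tau$$

gives (2). ∎

For $q\le r$, the chain rule reads

$$D^q(g\circ u)(x)=\sum D^pg(u(x))\big(D^{q_1}u(x),\dots,D^{q_p}u(x)\big). \tag{3}$$

The sum is over all partitions of the $q$ arguments into nonempty blocks, of sizes $q_1,\dots,q_p$. For $q=0$ it has the single term $g(u(x))$, with $p=0$. By (1), compositions of $C^r_\Gamma$ maps are $C^r_\Gamma$.

From now on $X=C^r_\Gamma(E)$. By (1), $\|Mu\|_X\le\|M\|_\Gamma\|u\|_X$ for $M\in L^1_\Gamma$ and $u\in X$.

The space $X$ contains a map $\chi$ with $\chi(x)=x$ for $\|x\|<1$. Indeed, take a smooth compactly supported $\phi:\mathbb R^n\to\mathbb R^n$ equal to the identity on the unit ball, and put $\chi(x)_i=\phi(x_i)$. Taylor's formula for $\phi$ holds uniformly in $i$, so $\chi$ is smooth and its derivatives act site by site. Their slices are block diagonal, so $\|D^k\chi(x)\|_\Gamma\le\sup\|D^k\phi\|/\Gamma(0)$.

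## 3. Linearisation

**Lemma 2.** *Let $g$ be $C^r_\Gamma$ near $0$, with $g(x)=O(\|x\|^k)$ for some $1\le k\le r$. There is a constant $C$ such that $\|g\circ u\|_X\le C\|u\|_X^k$ for all sufficiently small $u\in X$.*

*Proof.* The derivatives of $g$ of order less than $k$ vanish at $0$. Applying (2) repeatedly gives

$$\|D^pg(y)\|_\Gamma\le C\|y\|^{\max(k-p,0)}\qquad(0\le p\le r)$$

for small $y$. Let $\eta=\|u\|_X\le1$ be small. By (1), each term of (3) has $\Gamma$-norm at most $C\eta^{\max(k-p,0)}\eta^p\le C\eta^k$. The number of terms is bounded in terms of $r$. ∎

**Lemma 3.** *If $\sigma=\operatorname{Spec}_\Gamma A$ satisfies* (H2), *there is a $\Gamma$-polynomial $P(x)=x+O(\|x\|^2)$ such that the error $e=P\circ F-AP$ is $O(\|x\|^s)$.*

*Proof.* For $P=I$ the error is $O(\|x\|^2)$. Suppose it is $O(\|x\|^k)$, where $2\le k<s$. Since $e$ is $C^r_\Gamma$ near $0$,

$$e(x)=V(x,\dots,x)+O(\|x\|^{k+1}),\qquad V=D^ke(0)/k!\in L^k_\Gamma .$$

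Adding $h(x)=W(x,\dots,x)$ to $P$ changes $e(x)$ by $h(Ax)-Ah(x)+O(\|x\|^{k+1})$. The new error is therefore $O(\|x\|^{k+1})$ if $W\in L^k_\Gamma$ solves

$$AW-W(A\,\cdot,\dots,A\,\cdot)=V. \tag{4}$$

On the complexification of $L^k_\Gamma$, let $T_0W=AW$, and for $1\le l\le k$ let $T_l$ insert $A$ in the $l$-th argument. These operators commute. Each has spectrum in $\sigma$: for $z\notin\sigma$, the same operation with $(z-A)^{-1}$ in place of $A$ is bounded by (1) and inverts $z-T_l$.

Thus $T_0-T_1\cdots T_k$ has spectrum in $\{\lambda-\mu:\lambda\in\sigma,\ \mu\in\sigma^k\}$. This set omits $0$ because $\sigma\cap\sigma^k=\emptyset$. So (4) has a unique solution, which is real because $A$ and $V$ are real. ∎

**Proof of Theorem 1.** By (H1), we can choose numbers with

$$\beta<b<\theta<1,\qquad\theta^s<a<\alpha .$$

The spectral radius formula gives $\|A^t\|_\Gamma\le Cb^t$ and $\|A^{-t}\|_\Gamma\le Ca^{-t}$ for all integers $t\ge0$.

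*The orbit.* The norm $|u|=\sup_{t\ge0}b^{-t}\|A^tu\|_X$ is equivalent to $\|u\|_X$ and satisfies $|Au|\le b|u|$. Lemma 2, with $g=F-A$ and $k=2$, gives

$$|F\circ u|\le b|u|+C|u|^2\le\theta|u|$$

for all small $u\in X$. Hence, for small $\varepsilon>0$, the orbit $u_0=\varepsilon\chi$, $u_{t+1}=F\circ u_t$ is defined for all $t\ge0$, and

$$\|u_t\|_X\le C\varepsilon\theta^t, \tag{5}$$

with $C$ independent of $\varepsilon$ and $t$.

*The limit.* Take $P$ and $e$ from Lemma 3, and put $w_t=A^{-t}P\circ u_t\in X$. For small $\varepsilon$, Lemma 2 with $g=e$ and $k=s$ gives

$$\|w_{t+1}-w_t\|_X=\|A^{-t-1}\,e\circ u_t\|_X\le C(\theta^s/a)^t .$$

Since $\theta^s<a$, the sequence $w_t$ converges in $X$ to some $w$.

Put $R(x)=w(x/\varepsilon)$. Then $R\in C^r_\Gamma(E)$. For $\|x\|<\varepsilon$ we have $u_t(x/\varepsilon)=F^t(x)$, so

$$R(x)=\lim_{t\to\infty}A^{-t}P(F^t(x)), \tag{6}$$

with convergence of the derivatives up to order $r$. Every term in (6) fixes $0$ and has derivative $I$ there, so $R(0)=0$ and $DR(0)=I$. Shifting the index in (6) gives $R(F(x))=AR(x)$ whenever $\|x\|<\varepsilon$ and $\|F(x)\|<\varepsilon$. ∎

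**Proof of Theorem 2.** Conditions (H1) and (H2) consist of finitely many strict inequalities and disjointness conditions on compact sets. They therefore hold for some compact neighbourhood $\Omega$ of the eigenvalues of $\mathfrak a$, and so for every nonempty compact subset of $\Omega$.

For $z\notin\Omega$, the operator $(z-A_0)^{-1}$ acts site by site. Its $\Gamma$-norm is at most $\|(z-\mathfrak a)^{-1}\|/\Gamma(0)$, which is bounded uniformly in $z\notin\Omega$. If $\|A-A_0\|_\Gamma$ is small enough, a Neumann series inverts $z-A$ in the complexified $L^1_\Gamma$ for all these $z$. Thus $\operatorname{Spec}_\Gamma A\subset\Omega$, and Theorem 1 applies. ∎

## 4. Resonances

The linearisation theorems are now proved. In the resonant case we keep the orbit $u_t$ and replace $A^{-t}$ by $H^{-t}$.

**Proof of Theorem 3.** The proof of Theorem 2 shows that (H1) persists under small perturbations. So we may assume that $\sigma=\operatorname{Spec}_\Gamma A$ satisfies (H1).

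*Taylor terms.* Run the induction of Lemma 3 with $e=P\circ F-H\circ P$, starting from $P=I$ and $H=A$. At degree $k$ there are two cases.

- If $\sigma\cap\sigma^k=\emptyset$, correct $P$ using (4). The change in $e$ is again $h(Ax)-Ah(x)+O(\|x\|^{k+1})$.
- Otherwise, add $V(x,\dots,x)$ to $H$. The change in $e$ is $-V(x,\dots,x)+O(\|x\|^{k+1})$.

We obtain $e=O(\|x\|^s)$. The nonlinear terms of $H$ occur only in degrees $k<s$ with $\sigma\cap\sigma^k\ne\emptyset$.

*The inverse of $H$.* Keep $a$, $\theta$ and the orbit (5), whose construction did not use (H2). Choose $c$ with $\theta^s<c<a$, and put $\kappa=\theta^s/c<1$. Give $X$ the equivalent norm

$$|v|_*=\sup_{t\ge0}a^t\|A^{-t}v\|_X,$$

for which $|A^{-1}v|_*\le a^{-1}|v|_*$.

By Leibniz' rule and (1), each $W\in L^k_\Gamma$, applied pointwise, defines a bounded $k$-linear map $X^k\to X$. So $v\mapsto H\circ v$ is a continuous polynomial on $X$, with derivative $v\mapsto Av$ at $0$. By the ordinary inverse function theorem it has a local inverse $G$, which is $c^{-1}$-Lipschitz on some ball $\mathcal B=\{|v|_*<2\rho\}$. For $\rho$ small, $(Gv)(x)=H^{-1}(v(x))$, where $H^{-1}$ is the local inverse of $H$ in $E$.

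*The limit.* Put $v_t=P\circ u_t$. For small $\varepsilon$, all $v_t$ and $H\circ v_t$ have $|\cdot|_*$-norm less than $\rho$, and $G(H\circ v_t)=v_t$. Since $v_{t+1}-H\circ v_t=e\circ u_t$, Lemma 2 and (5) give

$$|Gv_{t+1}-v_t|_*\le K\varepsilon\theta^{st},$$

with $K$ independent of $\varepsilon$ and $t$. Shrink $\varepsilon$ so that $K\varepsilon/(1-\kappa)<\rho$. We claim that, for all $j,t\ge0$,

$$G^jv_{t+j}\in\mathcal B,\qquad |G^{j+1}v_{t+j+1}-G^jv_{t+j}|_*\le K\varepsilon\theta^{st}\kappa^j .$$

The case $j=0$ has just been shown. Suppose the claim holds for all smaller $j$ and all $t$. Summing the earlier increments gives $|G^jv_{t+j}-v_t|_*<\rho$ for every $t$, which proves membership in $\mathcal B$. The inequality then follows by applying the $c^{-1}$-Lipschitz map $G$ to the case $(j-1,t+1)$.

Taking $t=0$, we see that $G^jv_j$ converges in $X$ to some $w$. The map $R(x)=w(x/\varepsilon)$ belongs to $C^r_\Gamma(E)$, and for $\|x\|<\varepsilon$,

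$$R(x)=\lim_{j\to\infty}H^{-j}\big(P(F^j(x))\big),$$

with convergence of the derivatives up to order $r$. As before, $R(0)=0$ and $DR(0)=I$. Applying $H$ and shifting the index gives $H\circ R=R\circ F$ near $0$. ∎

## References

[BF] R. Berenguel and E. Fontich, *Normal forms and Sternberg conjugation theorems for infinite dimensional coupled map lattices*, J. Dynam. Differential Equations 33 (2021), 275–301. Numbering follows arXiv:2012.13234.

[BR] G. Belitskii and V. Rayskin, *A new method of extension of local maps of Banach spaces. Applications and examples*, arXiv:1706.08513.

[CFL] X. Cabré, E. Fontich and R. de la Llave, *The parameterization method for invariant manifolds I: manifolds associated to non-resonant subspaces*, Indiana Univ. Math. J. 52 (2003), 283–328.

[FLM] E. Fontich, R. de la Llave and P. Martín, *Dynamical systems on lattices with decaying interaction I: a functional analysis framework*, J. Differential Equations 250 (2011), 2838–2886.

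[JL] M. Jiang and R. de la Llave, *Smooth dependence of thermodynamic limits of SRB-measures*, Comm. Math. Phys. 211 (2000), 303–333.

[K] G. Koenigs, *Recherches sur les intégrales de certaines équations fonctionnelles*, Ann. Sci. École Norm. Sup. (3) 1 (1884), supplément, 3–41.

[KR] M. D. Kvalheim and S. Revzen, *Existence and uniqueness of global Koopman eigenfunctions for stable fixed points and periodic orbits*, Physica D 425 (2021), 132959; arXiv:1911.11996.

[R] W. Rudin, *Functional Analysis*, 2nd ed., McGraw-Hill, 1991.

[S] S. Sternberg, *Local contractions and a theorem of Poincaré*, Amer. J. Math. 79 (1957), 809–824.
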